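\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Periodic points of entire functions]{The growth rate of the number of periodic points \\ of an entire function in a compact set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of periodic points of an entire function $f$ whose orbits lie in a given compact set. We show that, if $f$ is nonlinear and $\log\log M(r,f)=o(\sqrt r)$, then the exponential growth rate of this number is at most the topological entropy, with equality for all but countably many discs centred at the origin. This applies to every transcendental entire function of finite order, with no assumption on its singular values. We use quasiconformal surgery to show that, for a general entire function, the number of cycles in a fixed disc can outgrow any prescribed sequence.
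\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $f$ be an entire function, with iterates $f^n$, $n\in\N$. We call a compact set $K\subset\C$ \textit{invariant} if $f(K)\subset K$. The main examples are the sets
\[ K_R=\{z\in\C: |f^n(z)|\le R \text{ for all } n\ge0\},\quad R>0, \]
whose union is the set of points with bounded orbit. For a bounded set $E$, let $N_n(E)$ be the number of solutions of $f^n(z)=z$ in $E$, counted with multiplicity. This paper is about the growth rate
\[ p(K)=\limsup_{n\to\infty}\frac1n\log^+N_n(K) \]
and its relation to the topological entropy $h(K)$ of $f$ on $K$. Our references for complex dynamics are \cite{Bw,Mil}, and the remaining notation is collected at the end of this section.

There are two classical questions about the periodic points of a smooth or analytic map. The first, which goes back to Artin and Mazur \cite{AM} and was raised in several forms by Arnold \cite{Ar}, is whether their number grows at most exponentially with the period. The second, due to Bowen \cite{Bo}, is whether the growth rate equals the entropy. Martens, de Melo and van Strien \cite{MMS} proved a theorem which gives the exponential bound for real analytic maps of an interval. Kaloshin \cite{Ka} and Berger \cite{Be} found open sets of smooth maps in which arbitrarily fast growth is generic, and Asaoka \cite{As} gave real analytic examples on the torus.

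If $f$ is a polynomial of degree $d\ge2$ and $R$ is large, then $N_n(K_R)=d^n$ and $h(K_R)=\log d$. If $f$ is transcendental, then it has infinitely many periodic points of each period $n\ge2$ (see \cite{Bw}) and its entropy is infinite \cite{BFP,We}. On a compact invariant set both $N_n(K)$ and $h(K)$ are finite, so the two questions make sense again, but there is no degree with which to bound $N_n(K)$. It follows from Katok's theory, in the form given by Przytycki and Urba\'nski \cite{PU}, that there are many periodic points near any set of positive entropy, and Gelfert and Wolf \cite{GW} obtained entropy and pressure formulae in which only uniformly repelling points are counted. The difficulty lies with the remaining points, whose multipliers may be very close to $1$.

As far as we know, neither question has been answered for transcendental entire functions in general. We show that both answers are positive under a mild restriction on the maximum modulus $M(r)=M(r,f)$, and that both are negative if no restriction is made.

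\begin{theorem}
\label{main}
Let $f$ be a nonlinear entire function.
\begin{enumerate}[(a)]
\item If $\log\log M(r)=O(\sqrt r)$ as $r\to\infty$, then $p(K)<\infty$ for every compact invariant set $K$.
\item If $\log\log M(r)=o(\sqrt r)$ as $r\to\infty$, then $p(K)\le h(K)$ for every compact invariant set $K$, and
\[ p(K_R)=h(K_R) \]
for all except at most countably many $R>0$.
\end{enumerate}
\end{theorem}

\begin{remarks*}
\begin{enumerate}[1.]
\item A function of finite order has $\log\log M(r)=O(\log r)$, so part (b) applies to all of these and to many functions of infinite order.
\item The proof shows that the equality in part (b) still holds if only repelling periodic points are counted.
\end{enumerate}
\end{remarks*}

Theorem \ref{main} comes from an estimate which is valid for every nonlinear entire function. We write
\[ B_n(x,\eta)=\{z\in\C:|f^j(z)-f^j(x)|<\eta\text{ for }0\le j\le n\}. \]

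\begin{theorem}
\label{general}
Let $f$ be a nonlinear entire function, let $K$ be a compact invariant set and let $\varepsilon>0$. Then there exist $\eta>0$ and $C>0$ such that, for all $n\in\N$,
\begin{enumerate}[(a)]
\item $N_n(K\cap B_n(x,\eta))\le Ce^{\varepsilon n}\big(\log M(Cn^2)\big)^3$ for every $x\in K$;
\item $N_n(K)\le Ce^{(h(K)+\varepsilon)n}\big(\log M(Cn^2)\big)^3$.
\end{enumerate}
\end{theorem}

Under the hypothesis of Theorem \ref{main}(b), part (a) says that only subexponentially many periodic orbits can stay close to one another. For rational maps, this property was introduced as `Hypothesis H' by Przytycki, Rivera-Letelier and Smirnov \cite{PRS}. Przytycki \cite{Pr} has recently verified it for quadratic polynomials using external rays, which are not available for a general entire function.

The main step in our proof is the following bound on the number of periodic points in a disc whose iterates stay bounded.

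\begin{theorem}
\label{cluster}
Let $f$ be a nonlinear entire function and let $R>0$. Then there exists $C>0$ such that, whenever $n\in\N$ and
\[ f^j(D(z_0,4s))\subset D_R\quad\text{for }0\le j\le n, \]
we have
\[ N_n(D(z_0,s))\le Cn^3\big(\log M(Cn^2)\big)^3. \]
\end{theorem}

Rapid growth of $f$ does not by itself produce extra periodic points. To show this we use a class of functions introduced by Osborne \cite{Os}.

\begin{definition}
A transcendental entire function $f$ is \textit{strongly polynomial-like} if the plane is the union of an increasing sequence of domains $V_k$ such that each restriction $f:V_k\to f(V_k)$ is polynomial-like in the sense of Douady and Hubbard \cite{DH}.
\end{definition}

\begin{theorem}
\label{spl}
The conclusions of Theorem \ref{main}(b) hold for every strongly polynomial-like function, whatever its growth. In particular, they hold if $f$ has a multiply connected Fatou component.
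\end{theorem}

Our last result shows that some hypothesis is nevertheless needed. Let $\mathcal X$ be the set of entire functions $f$ with no critical points such that $f(0)=0$ and $|f'(0)|=1$, with the topology of locally uniform convergence. By Hurwitz's theorem $\mathcal X$ is closed in the space of entire functions, so it is a Baire space.

\begin{theorem}
\label{fast}
Let $(a_n)$ be any sequence of positive integers. Then every $f$ in a dense $G_\delta$ subset of $\mathcal X$ has the following property: for each $R>0$, there are infinitely many $n$ for which $f$ has at least $a_n$ repelling cycles of exact period $n$ in $D_R$.

In particular, there are transcendental entire functions such that
\[ h(K_R)<p(K_R)=\infty\quad\text{for all }R>0. \]
\end{theorem}

\begin{remarks*}
\begin{enumerate}[1.]
\item The surgery used to prove Theorem \ref{fast} is the `stopped pullback' which Geyer \cite{Ge} recently introduced to construct Siegel discs with non-Brjuno rotation numbers. The idea of forcing a Siegel disc out of a large disc by excluding critical points is also used there.
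\item We do not know whether $\sqrt r$ can be replaced by a larger function in Theorem \ref{main}. Our proof of Theorem \ref{fast} gives no upper bound for the growth of the examples.
\end{enumerate}
\end{remarks*}

The paper is arranged as follows. We prove Theorem \ref{cluster} in Section \ref{sec2}, and deduce Theorems \ref{main} and \ref{general} in Section \ref{sec3}. Section \ref{sec4} deals with strongly polynomial-like functions and Section \ref{sec5} contains examples. Theorem \ref{fast} is proved in Section \ref{sec6}.

\medskip
\textbf{Background and terminology}

We write $D(a,r)$ for the open disc with centre $a$ and radius $r$, and put $D_r=D(0,r)$ and $\D=D_1$. An entire function is \textit{nonlinear} if it is not of the form $az+b$. Such a function is not injective, so none of its iterates is the identity and $N_n(E)$ is finite for bounded $E$. Integrals over plane sets are taken with respect to area.

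For a compact invariant set $K$, let $r_n(\eta)$ be the least number of sets $B_n(x,\eta)$, $x\in K$, needed to cover $K$. The \textit{topological entropy} is
\[ h(K)=\sup_{\eta>0}\,\limsup_{n\to\infty}\frac1n\log^+r_n(\eta). \]
It is finite, since $f$ is Lipschitz on $K$.

The \textit{multiplier} of a cycle of period $n$ is the value of $(f^n)'$ on it. The cycle is \textit{superattracting}, \textit{attracting} or \textit{repelling} if the modulus of the multiplier is $0$, less than $1$ or greater than $1$, respectively. Being attracting and being repelling are both preserved by local topological conjugacies between holomorphic maps \cite[Section 8]{Mil}.

\section{Proof of theorem \ref{cluster}}
\label{sec2}

In this section we prove Theorem \ref{cluster}. The idea is that a large number of periodic points in the disc forces $f^n$ to be very close to the identity there. We follow this behaviour outwards to a domain $V$ on which each of the first $n$ iterates is injective, and then bound the number of periodic points by an area integral over $V$.

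We use the following standard consequence of Beurling's projection theorem; see \cite[Section III.9]{GM}.

\begin{lemma}
\label{beurling}
There is an absolute constant $b$ with the following property. Let $T\ge4R>0$, and let $U$ be a bounded, simply connected domain which does not contain $D_R$. Then the harmonic measure of $\partial U\setminus D_{T/2}$ in $U$ is at most $b\sqrt{R/T}$ at every point of $U\cap D_R$.
\end{lemma}

We begin with two reductions. Put $L=\max\{2,M(R+1,f')\}$. If $|z-z_0|<L^{-n}$, then by induction $|f^j(z)-f^j(z_0)|<L^{j-n}\le1$ for $0\le j\le n$. So, after replacing $R$ by $R+1$ and enlarging the disc if necessary, we may assume that
\begin{equation}
\label{slower}
s\ge L^{-n}/4.
\end{equation}
Increasing $R$ again, we may also assume that $f$ is not injective on $D_R$.

Fix $A\ge4R$ so large that $b\sqrt{R/A}\le\tfrac14$ and $M(r)\ge r$ for $r\ge A$, and put
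\[ T=An^2,\qquad m=\log M(5T),\qquad F(z)=f^n(z)-z. \]
Thus $m\ge\log 5T\ge1$, and Cauchy's estimates give $|f'|,|f''|\le e^m$ on $\overline D_{4T}$. In the rest of this section, $C,C_0$ and $C_1$ denote constants that depend only on $f$ and $R$, and $C$ may change from line to line.

Let $c_1,\dots,c_k$ be the zeros of $f'$ in $D_{3T}$, repeated according to multiplicity. By Jensen's formula, $k\le Cm$ and the mean of $\big|\log|f'|\big|$ on $\partial D_{3T}$ is at most $Cm$. The differentiated Poisson--Jensen formula for $f'$ in $D_{3T}$ therefore gives a constant $C_0\ge1$ such that
\begin{equation}
\label{sigma}
\left|\frac{f''(y)}{f'(y)}\right|\le\sigma(y):=\frac{C_0m}{T}+\sum_{i=1}^k\frac1{|y-c_i|},\quad\text{for }|y|\le2T.
\end{equation}
Note that $\sigma\ge1/T$ and $|\nabla\sigma|\le\sigma^2$. On the open set
\[ G=\{z:(f^n)'(z)\ne0\text{ and }|f^j(z)|<2T\text{ for }0\le j<n\} \]
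we define
\[ \tau(z)=\sum_{j=0}^{n-1}|(f^j)'(z)|\,\sigma(f^j(z)). \]
This is a finite sum of moduli of non-vanishing holomorphic functions, so $\log\tau$ is smooth and subharmonic on $G$. By the chain rule and (\ref{sigma}),
\begin{equation}
\label{nonlin}
|(f^j)''|\le\tau\,|(f^j)'|,\quad\text{for }0\le j\le n.
\end{equation}
Hence, if $\tau_j$ is the $j$th term in the definition of $\tau$, then $|\nabla\tau_j|\le\tau\tau_j+\tau_j^2$, and so
\begin{equation}
\label{grad}
|\nabla\tau|\le2\tau^2.
\end{equation}

Our first lemma is a distortion estimate of the usual kind.

\begin{lemma}
\label{distort}
Let $z\in G$ satisfy $|f^j(z)|\le T$ for $0\le j<n$. Then the disc $\Delta(z)$ with centre $z$ and radius $1/(100\tau(z))$ lies in $G$. For $y\in\Delta(z)$ we have
\[ \frac{0.98}{\tau(z)}\le\frac1{\tau(y)}\le\frac{1.02}{\tau(z)}\quad\text{and}\quad|(f^n)'(y)-(f^n)'(z)|\le\frac{|(f^n)'(z)|}{50}. \]
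In particular, $f^n$ is injective on $\Delta(z)$.
\end{lemma}

\begin{proof}
Let $\Delta'$ be the largest disc centred at $z$ that lies in $\Delta(z)\cap G$. By (\ref{grad}) we have $|\nabla(1/\tau)|\le2$, which gives the first estimate on $\Delta'$. By (\ref{nonlin}), $\log(f^j)'$ then differs from its value at $z$ by at most $1/98$ on $\Delta'$, for $0\le j\le n$. This gives the second estimate on $\Delta'$. It also shows that, for $y\in\Delta'$ and $j<n$,
\[ |f^j(y)-f^j(z)|\le\frac{2|(f^j)'(z)|}{100\,\tau(z)}\le\frac1{50\,\sigma(f^j(z))}\le\frac T{50}. \]
So the closure of $\Delta'$ lies in $G$, and therefore $\Delta'=\Delta(z)$.
\end{proof}

Next we consider the points that $f^n$ moves by much less than the radius of $\Delta(z)$. Put $\kappa=10^{-3}$ and
\[ E=\{z\in G:|F(z)|\tau(z)<\kappa\text{ and }|f^j(z)|<T\text{ for }0\le j<n\}. \]

\begin{lemma}
\label{inject}
Each of $f,f^2,\dots,f^n$ is injective on $E$.
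\end{lemma}

\begin{proof}
It is enough to consider $f^n$. Suppose that $y,z\in E$ and $f^n(y)=f^n(z)$, with $\tau(z)\le\tau(y)$. Then $|y-z|=|F(y)-F(z)|<2\kappa/\tau(z)$. Thus $y\in\Delta(z)$, and $y=z$ by Lemma \ref{distort}.
\end{proof}

We also need the following observation. Suppose that $|(f^n)'(z)|\ge\frac12$ and $|f^j(z)|\le T$ for $0\le j<n$. Each factor $|f'(f^j(z))|$ of $|(f^n)'(z)|$ is at most $e^m$, so each is at least $\frac12e^{-m(n-1)}$. Since $|f''|\le e^m$ on $D_{3T}$, it follows that
\begin{equation}
\label{away}
|f^j(z)-c_i|\ge\delta:=\tfrac12e^{-mn},\quad\text{for }0\le j<n,\ 1\le i\le k.
\end{equation}

\begin{lemma}
\label{domain}
Let $V$ be a component of $E$ with $N_n(V)\ge2$. Then
\begin{enumerate}[(a)]
\item $|F'|<\frac12$ on $V$;
\item $V$ is simply connected and $\overline V\subset G$;
\item $\int_V\tau^2\le Cn^3m^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
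Suppose that $z\in V$ and $|F'(z)|\ge\frac12$. Then $|(f^n)'(z)|\le3|F'(z)|$, so Lemma \ref{distort} gives $|F'(y)-F'(z)|\le\frac3{50}|F'(z)|$ for $y\in\Delta(z)$. Hence $F$ is injective on $\Delta(z)$. Moreover, on the circle $|y-z|=1/(200\tau(z))$ we have
\[ |F(y)|\tau(y)\ge\frac1{1.02}\left(\frac{47}{50}\cdot\frac12\cdot\frac1{200}-\kappa\right)>\kappa. \]
This circle does not meet $E$, so $V\subset\Delta(z)$ and $N_n(V)\le1$. This contradiction proves part (a).

It follows that $|(f^n)'|\ge\frac12$ on $\overline V$, so $\overline V\subset G$. Now let $H$ be the interior of a Jordan curve in $V$. By the maximum principle, $|F'|<\frac12$ and $|f^j|<T$ on $H$ for $0\le j<n$. Thus $H\subset G$ and $|F|\tau$ is subharmonic on $H$, so $|F|\tau<\kappa$ there. Hence $H\subset V$, which proves part (b).

For part (c), we use the Cauchy--Schwarz inequality and Lemma \ref{inject} to obtain
\[ \int_V\tau^2\le n\sum_{j=0}^{n-1}\int_V|(f^j)'|^2(\sigma\circ f^j)^2=n\sum_{j=0}^{n-1}\int_{f^j(V)}\sigma^2. \]
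Each set $f^j(V)$ lies in $D_T$ and, by (\ref{away}), is at distance at least $\delta$ from every $c_i$. Therefore
\[ \int_{f^j(V)}\sigma^2\le(k+1)\left(\pi C_0^2m^2+2\pi k\log\frac{4T}\delta\right)\le Cnm^3, \]
and part (c) follows.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{cluster}]
Put $B=D(z_0,s)$ and $\nu=N_n(B)$. We show that $\nu\le Cn^3m^3$, so we may assume that $\nu\ge C_1mn$ for a large constant $C_1\ge2$.

We first check that $B\subset E$. We have $|F|\le2R$ on $D(z_0,4s)$. Dividing $F$ by the Blaschke product for this disc formed with the $\nu$ zeros in $B$ gives
\[ |F|\le2R(2/3)^\nu\quad\text{on }D(z_0,2s). \]
By (\ref{slower}) and Cauchy's estimate, $|F'|\le8RL^n(2/3)^\nu<\frac12$ on $B$, provided that $C_1$ is large. So $B\subset G$, and (\ref{away}) gives
\[ \tau\le ne^{mn}(C_0m/T+k/\delta)\le e^{Cmn}\quad\text{on }B. \]
Hence $|F|\tau<\kappa$ on $B$, if $C_1$ is large enough. Thus $B$ lies in a component $V$ of $E$, and Lemma \ref{domain} applies to $V$.

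At each point of $\partial V$, either $|F|\tau=\kappa$ or $|f^j|=T$ for some $j<n$. We construct a subharmonic function that vanishes near the points of the second kind. For $0\le j<n$, let $\beta_j$ be harmonic in $V$ and continuous on $\overline V$, with boundary values
\[ \max\{0,\,2|f^j|/T-1\}. \]
This function exists because $V$ is bounded and simply connected, and $0\le\beta_j\le1$. By Lemma \ref{inject}, $f^j$ maps $V$ conformally onto a domain $U_j$ on which $f$ is injective. So $U_j$ does not contain $D_R$. The harmonic function $\beta_j\circ(f^j|_V)^{-1}$ on $U_j$ tends to $0$ at every point of $\partial U_j\cap D_{T/2}$, and $f^j(B)\subset D_R$. By Lemma \ref{beurling} and the choice of $A$, we therefore have
\[ \beta:=\sum_{j=0}^{n-1}\beta_j\le nb\sqrt{R/T}\le\tfrac14\quad\text{on }B. \]
Put $\phi=(\max\{0,\frac12-\beta\})^3$. Then $\phi$ is a subharmonic function of class $C^2$ on $V$, with $0\le\phi\le1$, and $\phi\ge\frac1{64}$ on $B$. At a boundary point where some $|f^j|=T$ we have $\beta\ge1$, so $\phi$ vanishes near that point.

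Now put $\theta=2|F|\tau/\kappa$ and $v=\log\theta$. Since $\log\tau$ is subharmonic, $\Delta v$ is a positive measure on $V$, with a mass of $2\pi$ times the multiplicity at each zero of $F$. Define
\[ u=\begin{cases}\frac12(\theta^2-1)-\log\theta,&\text{where }\theta<1,\\ 0,&\text{where }\theta\ge1.\end{cases} \]
Then $u\ge0$. Both $u$ and its gradient vanish on the level set $\theta=1$, so in the sense of distributions
\[ \Delta u=\mathbf 1_{\{\theta<1\}}\big(2|\nabla\theta|^2-(1-\theta^2)\Delta v\big). \]
The function $u$ vanishes near each boundary point of $V$ at which $|F|\tau=\kappa$. Hence the supports of $u$ and $\phi$ meet in a compact subset of $V$, and so
\[ \int_V\phi\,\Delta u=\int_Vu\,\Delta\phi\ge0. \]
Since $\theta=0$ at the zeros of $F$, it follows that
\[ \frac{2\pi\nu}{64}\le\int_{\{\theta<1\}}\phi\,(1-\theta^2)\,\Delta v\le2\int_V|\nabla\theta|^2. \]
Finally, by (\ref{grad}) and Lemma \ref{domain}(a),
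\[ |\nabla\theta|\le\frac2\kappa\big(|F'|\tau+2|F|\tau^2\big)\le\frac2\kappa\left(\frac12+2\kappa\right)\tau \]
almost everywhere on $V$. Lemma \ref{domain}(c) now gives $\nu\le Cn^3m^3$, as required.
\end{proof}

\begin{remark*}
The exponent $\frac12$ in Theorem \ref{main} is the exponent in Lemma \ref{beurling}. We have to add $n$ harmonic measures, each of size about $T^{-1/2}$, and this is why we take $T$ to be of order $n^2$.
\end{remark*}

\section{Proofs of theorems \ref{main} and \ref{general}}
\label{sec3}

To deduce Theorem \ref{general}, we cover $B_n(x,\eta)$ by a small number of discs to which Theorem \ref{cluster} applies. We count these discs by comparing area with entropy, in the spirit of Gromov \cite{Gr} and Yomdin \cite{Yo}.

Let $f$, $K$ and $\varepsilon$ be as in Theorem \ref{general}, and choose $R$ so that $K\subset D_{R-1}$. Let $K'$ be the set of points of $K$ that are not attracted to a superattracting cycle. Then $K'$ is compact and invariant, and it contains no periodic critical point. In this section, constants may depend on $f$, $K$ and $\varepsilon$.

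\begin{lemma}
\label{area}
There exists $\eta\in(0,\frac12]$ such that, for $x\in K'$ and $0\le j\le n$,
\[ \int_{B_n(x,2\eta)}|(f^j)'|^2\le Ce^{\varepsilon n/2}. \]
\end{lemma}

\begin{proof}
Choose $d$ so that $f$ takes each value at most $d$ times in $D_R$. Let $k$ be the number of critical points in $K'$, and choose $\ell\in\N$ with $d^{k/\ell}\le e^{\varepsilon/2}$. None of these critical points is periodic, so each lies in an open disc that is disjoint from its images under $f,\dots,f^{\ell}$. Call a point of $K'$ \textit{good} if it lies in none of these $k$ discs. The good points form a compact set without critical points, so there exists $\eta\in(0,\frac12]$ such that $f$ is injective on $D(y,2\eta)$ for every good point $y$.

At most $k(n/\ell+1)$ of the points $x,f(x),\dots,f^{n-1}(x)$ fail to be good. Hence $f^j$ takes each value at most $d^{k(n/\ell+1)}\le d^ke^{\varepsilon n/2}$ times in $B_n(x,2\eta)$. Since its values there lie in $D_R$, the result follows.
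\end{proof}

\begin{lemma}
\label{cover}
Let $\eta$ be as in Lemma \ref{area} and let $x\in K'$. Then $B_n(x,\eta)$ can be covered by at most $Cn^3e^{\varepsilon n/2}$ discs $D(z,s)$ such that $D(z,4s)\subset B_n(x,2\eta)$.
\end{lemma}

\begin{proof}
Put $\Omega=B_n(x,2\eta)$ and $L=\max\{2,M(R,f')\}$, so that $|(f^j)'|\le L^n$ on $\Omega$ for $0\le j\le n$. For $z\in B_n(x,\eta)$, let $\rho(z)$ be the distance from $z$ to $\partial\Omega$. Then
\begin{equation}
\label{scales}
\eta L^{-n}\le\rho(z)\le2\eta.
\end{equation}

Take $y\in\partial\Omega$ with $|y-z|=\rho(z)$. For some $j\le n$ we have $|f^j(y)-f^j(x)|=2\eta$, and so $|f^j(y)-f^j(z)|\ge\eta$. Let $y'$ be the point of the segment $[z,y]$ at distance $\eta L^{-n}/2$ from $y$. Then
\[ |f^j(y')-f^j(z)|\ge\frac\eta2\quad\text{and}\quad1-\frac{|y'-z|}{\rho(z)}\ge\frac{L^{-n}}4. \]
If $g$ is holomorphic in $\D$, then the Cauchy--Schwarz inequality applied to its Taylor series gives
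\[ |g(w)-g(0)|^2\le\frac1\pi\log\frac1{1-|w|^2}\int_\D|g'|^2. \]
Applying this to $f^j$ in $D(z,\rho(z))$, we obtain
\begin{equation}
\label{lowerarea}
\sum_{j=0}^n\int_{D(z,\rho(z))}|(f^j)'|^2\ge\frac{\pi\eta^2}{4\log(4L^n)}\ge\frac1{Cn}.
\end{equation}

For each $t$ of the form $2^{-i}$, $i\ge0$, let $Z_t$ be a maximal subset of
\[ \{z\in B_n(x,\eta):t\le\rho(z)<2t\} \]
whose points are at least $t/4$ apart. The discs $D(z,\rho(z))$, $z\in Z_t$, lie in $\Omega$, and no point belongs to more than $17^2$ of them. So (\ref{lowerarea}) and Lemma \ref{area} show that $Z_t$ has at most $Cn^2e^{\varepsilon n/2}$ points. By (\ref{scales}), $Z_t$ is non-empty for at most $Cn$ values of $t$. The discs $D(z,\rho(z)/4)$, for $z\in\bigcup_tZ_t$, form the required cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Each superattracting cycle in $K$ contains one of the finitely many critical points in $K$. So $K\setminus K'$ contains only finitely many periodic points, and each of these is a simple zero of $f^n(z)-z$ whenever it is a zero. It is therefore enough to count points of $K'$.

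If $x\in K'$, then $f^j(B_n(x,2\eta))\subset D_R$ for $0\le j\le n$. By Lemma \ref{cover} and Theorem \ref{cluster},
\[ N_n(B_n(x,\eta))\le Cn^6e^{\varepsilon n/2}\big(\log M(Cn^2)\big)^3. \]
If $x\in K$ and $B_n(x,\eta/2)$ contains a point $x'\in K'$, then $B_n(x,\eta/2)\subset B_n(x',\eta)$. This proves part (a), with $\eta/2$ in place of $\eta$.

For part (b), apply part (a) with $\varepsilon/2$ in place of $\varepsilon$, and note that $r_n(\eta)\le Ce^{(h(K)+\varepsilon/2)n}$ by the definition of entropy.
\end{proof}

For the lower bound in Theorem \ref{main} we need the holomorphic version of Katok's horseshoe theorem \cite{Kat}. The statement below combines \cite[Theorem 11.6.1]{PU} with Ruelle's inequality, by which a measure of positive entropy has positive Lyapunov exponent.

\begin{theorem}\cite{PU}
\label{katok}
Let $f$ be holomorphic on an open set $U$, let $K\subset U$ be compact and invariant, and let $\mu$ be an ergodic invariant probability measure on $K$ with entropy $h_\mu>0$. Then, for each $\varepsilon>0$, there is a compact invariant set $X\subset U$ which is an expanding repeller for $f$ and satisfies $h(X)\ge h_\mu-\varepsilon$.
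\end{theorem}

Recall that all periodic points in an expanding repeller $X$ are repelling, and that $p(X)=h(X)$.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{general}(b), for each $\varepsilon>0$ there exists $C>0$ such that
\[ p(K)\le h(K)+\varepsilon+3\limsup_{n\to\infty}\frac{\log\log M(Cn^2)}n. \]
The last term is finite under the hypothesis of part (a), and zero under that of part (b). This proves part (a) and the inequality in part (b).

Next let $0<r<R$. Any compact invariant subset of $D_R$ lies in $K_R$. So the variational principle and Theorem \ref{katok}, with $K=K_r$ and $U=D_R$, give
\begin{equation}
\label{lower}
h(K_r)\le p(K_R).
\end{equation}
Thus $h(K_r)\le p(K_R)\le h(K_R)$ for all $r<R$. The function $R\mapsto h(K_R)$ is finite and non-decreasing, so it is continuous outside a countable set. At each point of continuity we have $p(K_R)=h(K_R)$.
\end{proof}

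\section{Strongly polynomial-like functions}
\label{sec4}

In this section we prove Theorem \ref{spl}. We follow the method of \cite{Os}, in which a result about polynomials is transferred to $f$ by straightening each of its polynomial-like restrictions. We need two known results.

\begin{theorem}\cite[Theorem 1]{DH}
\label{straight}
Let $f:V\to W$ be polynomial-like of degree $d\ge2$, and let $\Lambda$ be the set of points whose orbits stay in $V$. Then there is a quasiconformal homeomorphism that conjugates $f$, on a neighbourhood of $\Lambda$, to a polynomial of degree $d$.
\end{theorem}

\begin{theorem}\cite{Os}
\label{osborne}
Let $f$ be a transcendental entire function. If $f$ has a multiply connected Fatou component, or if $\min_{|z|=r}|f(z)|>r$ for some arbitrarily large values of $r$, then $f$ is strongly polynomial-like.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{spl}]
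Let $K$ be a compact invariant set. Then $K\subset V_k$ for some $k$, and the orbit of each point of $K$ stays in $V_k$. By Theorem \ref{straight}, a homeomorphism $\varphi$ conjugates $f$ near $K$ to a nonlinear polynomial $g$ near $\varphi(K)$. The multiplicity of a fixed point of a holomorphic map is its fixed point index, which is a topological invariant. So $N_n(K)$ and $h(K)$ are equal to the corresponding quantities for $g$ and $\varphi(K)$. Theorem \ref{main}(b), applied to $g$, gives $p(K)\le h(K)$.

The inequality (\ref{lower}) holds for every nonlinear entire function, so the equality for the sets $K_R$ follows as before. The final statement follows from Theorem \ref{osborne}.
\end{proof}

\section{Examples for which the growth rate equals the entropy}
\label{sec5}

We now give two examples. The first shows what our results say for functions of finite order, such as $\lambda e^z$ with $\lambda\ne0$, which has no critical points and hence no polynomial-like restrictions.

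\begin{example}
Let $f$ be a transcendental entire function of finite order.
\begin{enumerate}[(a)]
\item For all but countably many $R$ such that $K_R$ contains a periodic point, the logarithm of the zeta function,
\[ \sum_{n=1}^\infty\frac{N_n(K_R)}n\,t^n, \]
has radius of convergence $e^{-h(K_R)}$.
\item If $f$ has order $\rho$ and $\varepsilon>0$, then every fixed point of $f^n$ in $K_R$ has multiplicity at most $Cn^{3+6\rho+\varepsilon}$, where $C$ depends only on $f$, $R$ and $\varepsilon$.
\end{enumerate}
\end{example}

\begin{proof}
Part (a) is a restatement of Theorem \ref{main}(b). For part (b), apply Theorem \ref{cluster}, with $R+1$ in place of $R$, to a small disc centred at the fixed point, and use the estimate $\log M(r)=O(r^{\rho+\varepsilon/6})$.
\end{proof}

The second example shows that the growth condition in Theorem \ref{main} is not a necessary one.

\begin{example}
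For any increasing function $\Psi$ there is an entire function $f$, with $M(r)\ge\Psi(r)$ for $r\ge2$, for which the conclusions of Theorem \ref{main}(b) hold.
\end{example}

\begin{proof}
Put $f(z)=\sum_{k\ge1}(z/k)^{n_k}$. Here the increasing integers $n_k$ are chosen inductively to be so large that $(1-\frac1{2k})^{n_k}\le2^{-k}$ and, on the circle $|z|=k+\frac12$, the modulus of the $k$th term exceeds the sum of the moduli of the earlier terms by more than $k+2+|\Psi(k+2)|$. The later terms contribute at most $1$ on this circle. So $f$ is entire and
\[ |f(z)|>k+1+|\Psi(k+2)|\quad\text{for }|z|=k+\tfrac12. \]
It follows that $M(r)\ge\Psi(r)$ for $r\ge2$, and that $f$ is strongly polynomial-like by Theorem \ref{osborne}. Now apply Theorem \ref{spl}.
\end{proof}

\section{Entire functions with arbitrarily fast growth of the number of cycles}
\label{sec6}

In this section we prove Theorem \ref{fast}. We start from a function with a large Siegel disc, and replace the rotation near its centre by a map with many cycles. Orbits may pass through the region of interpolation infinitely often. However, they do so only a bounded number of times before leaving a given large disc and, as Geyer observed \cite[Lemma 2.1]{Ge}, this is enough to straighten the map on that disc. We give the details for completeness.

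An irrational number is of \textit{bounded type} if the entries of its continued fraction are bounded. Such numbers are dense in the real line. By Siegel's theorem, a fixed point whose multiplier is $e^{2\pi i\alpha}$, with $\alpha$ of bounded type, is linearisable. We use the following result of Graczyk and \'Swi\c{a}tek.

\begin{theorem}\cite{GS}
\label{gs}
If a Siegel disc of a holomorphic function has rotation number of bounded type and is compactly contained in the domain of the function, then there is a critical point on its boundary.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{fast}]
For $j\in\N$, let $\mathcal U_j$ be the set of those $f\in\mathcal X$ which, for some $n\ge j$, have at least $a_n$ repelling cycles of exact period $n$ in $D_{1/j}$. This set is open, because repelling cycles persist under small perturbations. Every function in $\bigcap_j\mathcal U_j$ has the property stated in the theorem, so it is enough to show that each $\mathcal U_j$ is dense.

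Let $f\in\mathcal X$ and $R\ge1$. We will approximate $f$ uniformly on $\overline D_R$ by members of $\mathcal U_j$. After multiplying $f$ by a constant of modulus $1$ that is close to $1$, we may assume that $f'(0)=\lambda=e^{2\pi i\alpha}$, where $\alpha$ is of bounded type. Either $f(z)=\lambda z$, or $f$ has a Siegel disc at $0$, which is unbounded by Theorem \ref{gs}. In both cases there is a univalent function $\psi$ on $\D$, and a number $r_1\in(0,1)$, such that
\[ \psi(0)=0,\qquad f(\psi(w))=\psi(\lambda w),\qquad\max_{|w|=r_1}|\psi(w)|>3R. \]
Fix $r_2\in(r_1,1)$ and put $A=\{w:r_1\le|w|\le r_2\}$. By the maximum principle, each circle $|w|=r$ in $A$ contains an arc on which $|\psi|>3R$. Since $\alpha$ is irrational and $A$ is compact, there exists $N\in\N$ such that
\begin{equation}
\label{exit}
\max_{0\le l<N}|\psi(\lambda^lw)|>3R,\quad\text{for all }w\in A.
\end{equation}

First we define the map that will replace the rotation. Let $\omega$ be a primitive $q$th root of unity close to $\lambda$, with $q\ge j$. Choose distinct numbers $s_1,\dots,s_{a_q}$ in $(0,r_1)$, so small that $\psi$ maps each circle $|w|=s_l$ into $D_{1/(2j)}$. For small $t>0$, put
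\[ P(w)=\omega w\,(1+itQ(w)),\quad\text{where }Q(w)=w^q\prod_{l=1}^{a_q}(w^q-s_l^q). \]
Each $s_l$ belongs to the cycle $\{s_l,\omega s_l,\dots,\omega^{q-1}s_l\}$ of $P$, which has exact period $q$ and multiplier $(1+its_lQ'(s_l))^q$. Since $s_lQ'(s_l)$ is real and non-zero, these $a_q$ cycles are repelling. Also $P(0)=0$ and $|P'(0)|=1$. By choosing first $\omega$ and then $t$, we can make
\[ \gamma:=\max_{|w|\le1}\big(|P(w)-\lambda w|+|P'(w)-\lambda|\big) \]
as small as we wish. The function $\psi$, the annulus $A$ and the integer $N$ stay fixed as we do so.

Next we interpolate. Fix a smooth function $\chi:\C\to[0,1]$ which equals $1$ for $|w|\le r_1$ and $0$ for $|w|\ge r_2$, and put
\[ \widetilde P(w)=\lambda w+\chi(w)(P(w)-\lambda w). \]
For small $\gamma$, this is an orientation preserving local diffeomorphism of $\D$ into itself. Define $g=\psi\circ\widetilde P\circ\psi^{-1}$ on $\psi(\D)$, and $g=f$ elsewhere. Then $g$ is a local diffeomorphism of the plane, holomorphic outside $\psi(A)$. As $\gamma\to0$, the map $g$ tends uniformly to $f$ and its maximal dilatation $K_g$ tends to $1$.

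If $\gamma$ is small, then (\ref{exit}) remains true with $\widetilde P^{\,l}(w)$ in place of $\lambda^lw$. So an orbit of $g$ that meets $\psi(A)$ must leave $D_{3R}$, and it meets $\psi(A)$ at most $N$ times before it first does so. We define a Beltrami coefficient $\mu$ on $\C$ as follows. If $z\in D_{3R}$ and $k$ is the least integer such that $g^k(z)\notin D_{3R}$, then $\mu(z)$ is the complex dilatation of $g^k$ at $z$. At all other points, $\mu(z)=0$. The dilatation of $\mu$ is at most $K_g^N$. Moreover, $g^*\mu=\mu$ on $D_{3R}$. This follows from the definition at points whose orbits leave $D_{3R}$, and at the other points of $D_{3R}$ it holds because $g$ is holomorphic there and $\mu(z)=\mu(g(z))=0$.

By the measurable Riemann mapping theorem, there is a quasiconformal homeomorphism $\varphi$ of $\C$ with complex dilatation $\mu$ that fixes $0$ and $1$. Then
\[ \widetilde f=\varphi\circ g\circ\varphi^{-1} \]
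is holomorphic on $\varphi(D_{3R})$. As $\gamma\to0$ we have $K_g^N\to1$, so $\varphi$ and $\varphi^{-1}$ tend to the identity locally uniformly. Hence, for sufficiently small $\gamma$, the function $\widetilde f$ is holomorphic on $D_{2R}$ and is as close to $f$ as we wish on $\overline D_R$. It has no critical points, since $g$ is locally injective.

The homeomorphism $\varphi\circ\psi$ conjugates $P$ on $D_{r_1}$ to $\widetilde f$. Thus $\widetilde f$ has $a_q$ repelling cycles of exact period $q$, and these lie in $D_{1/j}$ if $\gamma$ is small. Its fixed point at $0$ is neither attracting nor repelling, so $|\widetilde f'(0)|=1$.

It remains to replace $\widetilde f$ by an entire function. Write $\widetilde f'=e^u$ on $D_{2R}$, let $u_k$ be the Taylor polynomials of $u$ at $0$, and put
\[ f_k(z)=\int_0^ze^{u_k(\zeta)}\,d\zeta. \]
Then $f_k\in\mathcal X$ and $f_k\to\widetilde f$ locally uniformly on $D_{2R}$, so $f_k\in\mathcal U_j$ for large $k$. This shows that $\mathcal U_j$ is dense.

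For the last statement of the theorem, take $a_n=n^n$. The resulting functions satisfy $p(K_R)=\infty$ for all $R>0$. They are nonlinear and have no critical points, so they are transcendental.
\end{proof}

\begin{remark*}
By Theorems \ref{general} and \ref{spl}, the functions obtained with $a_n=n^n$ are not strongly polynomial-like, and they satisfy
\[ \limsup_{r\to\infty}\frac{\log\log M(r)}{\sqrt r\,\log r}>0. \]
More generally, Theorem \ref{general}(b) shows that the growth of these examples is forced to be arbitrarily fast along a sequence of radii if $(a_n)$ increases fast enough.
\end{remark*}

\end{document}
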